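\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{The dispersion of noisy group testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We find the second-order asymptotics of non-adaptive group testing when each outcome is a random function of the number of defectives in the pool. Under two conditions on the noise, and for $K=\Theta(N^\theta)$ defectives with $\theta$ below an explicit constant, the optimal number of tests obeys a normal approximation with a single-letter dispersion. The converse holds for every test design and every $\theta<1/2$. For binary symmetric noise, this shows that Johnson's finite blocklength bounds are attained to second order. In general the dispersion has an extra term that is absent in channel coding and that no design can remove. We also characterize the noise models for which the strong converse holds in the sparse regime, and give a monotone model in which it fails.
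\end{abstract}

\section{Introduction and group testing model}

In group testing we must identify $K$ defective items among $N$ by testing pools of items. Johnson \cite{J} brought the finite blocklength methods of Polyanskiy, Poor and Verd\'u \cite{PPV} to this problem and obtained upper bounds on the success probability $\pr(\suc)$. For binary symmetric noise these bounds have the Gaussian shape familiar from channel coding. This leaves two questions. Does any design attain them? And what replaces them under general noise, where the tester cannot choose the channel input? We answer both, to second order, for non-adaptive testing.

The model is as follows. Logarithms are natural.

\begin{enumerate}
\item {\bf [Defective set]} The set $S$ is uniform among the $K$-subsets of the items, with $K=\Theta(N^\theta)$ for a fixed $\theta\in(0,1)$. We write $H=\ln\binom NK$ and $p=K/N$.
\item {\bf [Design]} The $T$ pools are chosen in advance, and $K_t$ is the number of defectives in pool $t$. We write $T^*(\epsilon)$ for the least $T$ at which some design and decoder recover $S$ with probability at least $1-\epsilon$.
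\item {\bf [Noise]} We assume Aldridge's Only Defects Matter property \cite{A}. Given $S$, the outcomes are independent and $Y_t$ has law $P(\cdot|K_t)$ on a finite alphabet $\Y$. We assume that $P(\cdot|k)$ is not constant in $k$ and converges as $k\to\infty$. Outcomes that never occur are deleted from $\Y$.
\end{enumerate}

\begin{definition}
For an integer $j\ge0$, let $I_j(\lambda)$ be the mutual information across $P$ when the input is $j+\Poi(\lambda)$. Put $C_j=\max_\lambda I_j(\lambda)$ and $C=C_0$. Fix a maximizer $\nu$ of $I_0$, let $Z\sim\Poi(\nu)$, and let $Y\sim Q$ be the corresponding output. With $D(k)=\KL(P(\cdot|k)\|Q)$, the \emph{dispersion} is
\begin{equation}\label{eq:V}
V=\Var\Big(\ln\frac{P(Y|Z)}{Q(Y)}\Big)=\E\,\Var\Big(\ln\frac{P(Y|Z)}{Q(Y)}\,\Big|\,Z\Big)+\Var D(Z).
\end{equation}
\end{definition}

The maxima exist because $I_j(\lambda)\to0$ as $\lambda\to0$ or $\lambda\to\infty$. Also $C>0$, and $C_j\to0$ as $j\to\infty$. We call $j$ an \emph{offset}: $C_j$ is the rate available when $j$ known defectives are added to every pool. The constant $\theta_0=\theta_0(P)>0$ below is defined in \eqref{eq:theta0}.

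\begin{theorem}\label{thm:main}
Suppose that $C_j<C$ for all $j\ge1$ and that $\nu$ is the only maximizer of $I_0$. If $\theta<\theta_0$, then for every $\epsilon\in(0,1)$
\[
T^*(\epsilon)=\frac HC+\sqrt{\frac{VH}{C^3}}\;\Phi^{-1}(1-\epsilon)+o(\sqrt H).
\]
The lower bound on $T^*(\epsilon)$ holds for all $\theta<1/2$.
\end{theorem}

In channel coding, a constant composition code makes the second term of \eqref{eq:V} disappear. Theorem \ref{thm:main} shows that no test design can do this. Thus even noiseless tests can have positive dispersion (Example \ref{ex:three}).

Some condition on offsets is needed already at first order.

\begin{theorem}\label{thm:strong}
\begin{enumerate}
\item[(a)] Suppose that $C_j\le C$ for all $j$, and let $\theta<1/2$ and $\delta>0$. Then every design with $T\le(1-\delta)H/C$ has $\pr(\suc)\to0$.
\item[(b)] Suppose that $C_j>C$ for some $j$. Then for all small enough $\theta$ there are designs with $T=(1+o(1))H/C_j$ and $\pr(\suc)\ge e^{-1}/j!-o(1)$, although $\pr(\suc)\to1$ requires $T\ge(1-o(1))H/C$.
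\end{enumerate}
\end{theorem}

So in the sparse regime the strong converse holds exactly when offsets do not help. Our results are asymptotic, our decoder is not efficient, and we do not determine $T^*(\epsilon)$ for $\theta\ge\theta_0$.

Section \ref{sec:existing} reviews earlier work. Sections \ref{sec:converse} and \ref{sec:ach} state the two halves of Theorem \ref{thm:main}, and Section \ref{sec:examples} gives examples. The main proofs are in the appendices.

\section{Existing results}\label{sec:existing}

The first-order theory goes back to Malyutov \cite{M} and to Atia and Saligrama \cite{AS}. Scarlett and Cevher \cite{SC1} showed that Bernoulli designs reach the capacity of standard noise models when $\theta$ is small. Designs with a constant, or nearly constant, number of tests per item do better \cite{JAS}. The noiseless threshold over all designs was found by Coja-Oghlan, Gebhard, Hahn-Klimroth and Loick \cite{CGHL}. When noise acts on the OR of the pool, the threshold of such designs was found by Chen and Scarlett \cite{CS} for symmetric noise, and by Coja-Oghlan et al.\ \cite{CHH}, who also treat asymmetric noise. All of these thresholds are stated up to a factor $1+o(1)$.

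On the converse side, Baldassini, Johnson and Aldridge \cite{BJA} proved that $\pr(\suc)\le2^T/\binom NK$ for noiseless tests. Johnson \cite{J} extended this to other priors and to noisy tests. Scarlett and Cevher \cite{SC2} gave a strong and a weak converse for arbitrary designs under general noise, the weak converse being tight in more cases. Theorem \ref{thm:strong} says when a gap between the two is unavoidable.

Lancho, Fengler and Polyanskiy \cite{LFP} gave finite blocklength achievability bounds for a noiseless design. We know of no earlier matching second-order result for noisy group testing.

\section{Hypothesis testing and the converse}\label{sec:converse}

We start from the following standard bound, a form of \cite[Proposition 4.3]{J}; see also \cite{PPV}.

\begin{lemma}\label{lem:meta}
Fix a design and a measure $R$ on $\Y^T$ of total mass at most one. Put $\iota=\ln\big(\prod_tP(Y_t|K_t)/R(Y_1,\dots,Y_T)\big)$. Then for every decoder and every $\gamma>0$,
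\[
\pr(\suc)\le\pr(\iota>H-\gamma)+e^{-\gamma}.
\]
\end{lemma}

\begin{proof}
We may take the decoder to be deterministic. Each outcome vector $y$ is decoded to one set. That set has prior probability $e^{-H}$, so $y$ contributes at most $e^{-\gamma}R(y)$ to $\pr(\suc,\ \iota\le H-\gamma)$. Now sum over $y$.
\end{proof}

Write $\Psi(x)=\Phi(x\sqrt{C^3/V})$. If $V=0$, we consider only $x\neq0$ and take $\Psi(x)=\mathbb I(x>0)$.

\begin{theorem}\label{thm:conv}
Suppose that $C_j<C$ for all $j\ge1$, that $\nu$ is the only maximizer of $I_0$, and that $\theta<1/2$. For fixed real $x$, every design with $T\le H/C+x\sqrt H$ has $\pr(\suc)\le\Psi(x)+o(1)$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:conv}.
\end{proof}

The difficulty is that an arbitrary design can make the inputs $K_t$ strongly dependent. Items that lie in very many pools act as random offsets, and overlapping pools change the variance of $\iota$. We choose $R$ so that both kinds of dependence reduce the mean of $\iota$. A design close to optimal therefore has little of either, and a central limit theorem applies to the remaining tests.

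\section{Achievability}\label{sec:ach}

Let $Q^+$ be the output law for the input $Z+1$. For $r,s\in(0,1)$ define
\[
z(r)=\E\sum_yP(y|Z+1)^{1-r}P(y|Z)^r,\qquad A(s)=\sum_yQ^+(y)^{1+s}Q(y)^{-s},
\]
and
\begin{equation}\label{eq:theta0}
\begin{gathered}
f=\sup_r\Big(-\frac\nu C\ln z(r)-r\Big),\qquad g=\sup_s\Big(s-\frac\nu C\ln A(s)\Big),\\
\theta_0=\min\Big\{\frac f{1+f},\ \frac{2g}{1+2g},\ \frac12\Big\}.
\end{gathered}
\end{equation}
The condition $\theta<f/(1+f)$ lets each item be classified once almost all the others are known. It is a local stability condition of the kind found in \cite{CS,CHH}. The condition $\theta<2g/(1+2g)$ ensures that wrong sets sharing a few items with $S$ cost only $o(\sqrt H)$ extra tests.

\begin{lemma}\label{lem:pos}
We have $f>0$ and $g>0$. Moreover, split $Z=Z'+Z''$ into independent Poisson variables with $\E Z''=\alpha\nu$. Then $I(Z'';Y|Z')>\alpha C$ for all $0<\alpha<1$.
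\end{lemma}

\begin{theorem}\label{thm:ach}
Let $\nu$ be any maximizer of $I_0$ and let $\theta<\theta_0$. For fixed real $x$ there is a design with $T=\lfloor H/C+x\sqrt H\rfloor$ and $\pr(\suc)\ge\Psi(x)-o(1)$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:pos} and Theorem \ref{thm:ach}]
See Appendix \ref{app:ach}.
\end{proof}

Theorems \ref{thm:conv} and \ref{thm:ach} together give Theorem \ref{thm:main}. Theorem \ref{thm:strong} is proved in Appendix \ref{app:strong}.

\section{Examples}\label{sec:examples}

\begin{example}[Noise on the OR of the pool]\rm
Suppose that $P(\cdot|k)=P(\cdot|1)$ for all $k\ge1$. Then $C_j=0$ for $j\ge1$, and $I_0$ is strictly concave in $e^{-\lambda}$. So Theorem \ref{thm:main} applies. Here $D$ is constant, and $C$ and $V$ are the capacity and dispersion of the underlying binary-input channel.

For the binary symmetric channel with crossover probability $\rho$ and binary entropy $h(\rho)$,
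\[
C=\ln2-h(\rho),\qquad V=\rho(1-\rho)\ln^2\frac{1-\rho}{\rho}.
\]
With $R$ uniform, $\iota$ is a sum of i.i.d.\ variables, and Lemma \ref{lem:meta} remains valid for adaptive tests \cite{J}. So the same lower bound holds for adaptive algorithms. Hence for $\theta<\theta_0$ the bounds of \cite{J} are attained to second order, and adaptivity saves only $o(\sqrt H)$ tests.

For $\rho=0.11$, numerical evaluation gives $f\approx0.064$ and $g\approx0.072$. Thus $\theta_0\approx0.06$, and the binding condition is local stability.
\end{example}

\begin{example}[Dispersion without noise]\label{ex:three}\rm
Let $Y_t=\min\{K_t,2\}$. Then
\[
I_0'(\lambda)=e^{-\lambda}\Big(\lambda\ln\frac{\lambda}{e^\lambda-1-\lambda}-\ln\lambda\Big).
\]
This is positive for $\lambda\le1$ and negative for $\lambda\ge1.26$, and the bracket is decreasing in between. The only zero is $\nu\approx1.155$. We have $C_j\le\ln2<C$ for $j\ge1$, so Theorem \ref{thm:main} applies. The first term of \eqref{eq:V} vanishes. However $Q\approx(0.315,0.364,0.321)$ is not uniform, so $V=\Var\ln Q(Y)>0$.
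\end{example}

\begin{example}[Failure of the strong converse]\rm
Let the test report whether $K_t\le1$, $K_t=2$ or $K_t\ge3$. A Poisson variable equals $2$ with probability at most $2e^{-2}<1/3$. Hence $C\le h(2e^{-2})+(1-2e^{-2})\ln2<1.090$. On the other hand $C_1\ge I_1(1.1)>1.095$. By Theorem \ref{thm:strong}(b), for small $\theta$ a rate above $C$ is achievable with success probability $1/e-o(1)$.
\end{example}

\appendix

\section{A central limit theorem}\label{app:clt}

Throughout the appendices $T=\Theta(K\ln N)$ and $L=\lceil\ln^6N\rceil$. The notation $\tO$ hides powers of $\ln N$, and ``w.h.p.''\ means with probability $1-o(1)$. Constants may depend on $P$, $\theta$ and the other fixed parameters.

We use the Efron--Stein inequality in the following form \cite{BLM}. If $F$ is a function of independent variables and $F_i$ does not depend on the $i$th of them, then $\Var F\le\sum_i\E(F-F_i)^2$.

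Let $Q_\lambda$ be the output law for a $\Poi(\lambda)$ input. Then $I_0(\lambda)=\E D(\Poi(\lambda))-\KL(Q_\lambda\|Q)$, and the last term is $O((\lambda-\nu)^2)$. Since $I_0'(\nu)=0$, it follows that
\begin{equation}\label{eq:stat}
\E[D(Z+1)-D(Z)]=0 .
\end{equation}

\begin{lemma}\label{lem:clt}
Let $\xi_1,\dots,\xi_k$, with $k\sim K$, be i.i.d.\ random subsets of a set of $(1-o(1))T$ tests, each of size at most $L$. Let $K_t$ be the number of them that contain $t$, and let $Y_t\sim P(\cdot|K_t)$ independently. Suppose that for some fixed $\eta\in(0,1/2)$, uniformly in $t\ne t'$,
\[
k\,\pr(t\in\xi_1)=\nu+O(T^{-\eta}),\qquad k\,\pr(t,t'\in\xi_1)\le L^{-2}.
\]
Let $Q_t=Q+O(T^{-\eta})$ be laws on $\Y$, and put $\Sigma=\sum_t\ln(P(Y_t|K_t)/Q_t(Y_t))$. Then $(\Sigma-\E\Sigma)/\sqrt T$ converges in law to $N(0,V)$.
\end{lemma}

\begin{proof}
The functions $D_t(\cdot)=\KL(P(\cdot|\cdot)\|Q_t)$ are bounded and lie within $O(T^{-\eta})$ of $D$. Put $G=\sum_tD_t(K_t)=\E[\Sigma\,|\,\xi_1,\dots,\xi_k]$.

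\emph{The variance.} Let $\pi_t=\pr(t\in\xi_1)$, and let $\varrho_{tt'}$ be the correlation of the indicators of $t\in\xi_1$ and $t'\in\xi_1$. Since $|\xi_1|\le L$ and $T/k\le L$,
\[
\max_{t'\ne t}|\varrho_{tt'}|=O(L^{-2}),\qquad\sum_{t'}|\varrho_{tt'}|=O(L).
\]
Expand $D_t(K_t)$ in products of the standardized indicators of the events $t\in\xi_i$. It is symmetric in these indicators, so
\[
\Cov(D_t(K_t),D_{t'}(K_{t'}))=\sum_{r\ge1}a_{t,r}a_{t',r}\varrho_{tt'}^{\,r},\qquad\sum_{r\ge1}a_{t,r}^2=\Var D_t(K_t).
\]
Here $a_{t,1}=\sqrt{k\pi_t(1-\pi_t)}\,\E[D_t(B+1)-D_t(B)]$ with $B\sim\mathrm{Bin}(k-1,\pi_t)$. By \eqref{eq:stat} and Poisson approximation, $a_{t,1}=O(T^{-\eta})$. The covariances with $t\ne t'$ therefore sum to $O(TL(T^{-2\eta}+L^{-2}))=o(T)$. Hence $\Var G=T(\Var D(Z)+o(1))$. Adding the conditional variance of $\Sigma$ gives $\Var\Sigma=T(V+o(1))$.

\emph{Normality.} Reveal $\xi_1,\dots,\xi_k$ and then the outcomes one at a time, and consider the Doob martingale of $\Sigma$. Its first $k$ increments are $O(L)$, and the others have bounded third moments. So the Lindeberg condition holds at scale $\sqrt T$.

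The conditional variance of increment $i\le k$ is
\[
\sum_{t,t'}\Cov\big(\mathbb I(t\in\xi_1),\mathbb I(t'\in\xi_1)\big)\,u_{t,i}u_{t',i}.
\]
Here $u_{t,i}$ is bounded, and depends on the past only through the number of earlier sets containing $t$. Each row of this covariance matrix has absolute sum $O(L/k)$. The conditional variance of the increment for $Y_t$ is a bounded function of $K_t$.

Changing one set $\xi_i$ affects at most $2L$ tests, so it changes the sum $U$ of all the conditional variances by $O(L^2)$. Thus $\Var U=O(kL^4)=o(T^2)$. Since $\E U=\Var\Sigma$, we get $U/T\to V$ in probability. The martingale central limit theorem \cite[Corollary 3.1]{HH} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}

Adding empty tests, we may assume that $T=\lfloor H/C+x\sqrt H\rfloor$. All estimates are uniform over designs, so randomized designs are covered too. We identify a test with its pool.

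\paragraph{Step 1: crowded tests and heavy items.}
Call a test $t$ \emph{crowded} if $p|t|>\ln^2N$, and let $T_c$ be the number of crowded tests. Since $P(\cdot|k)$ converges, there are $k_0$ and a strictly positive law $Q_\infty$ with $\KL(P(\cdot|k)\|Q_\infty)\le C/2$ for all $k\ge k_0$.

By Chernoff bounds, w.h.p.\ every crowded test has $K_t\ge k_0$ and every other test has $K_t\le\ln^3N$. Given such an $S$, the sum of $\ln(P(Y_t|K_t)/Q_\infty(Y_t))$ over crowded tests has mean at most $CT_c/2$ and variance $O(T_c)$. It is therefore at most $\frac34CT_c+O_\pr(1)$.

Call an item \emph{heavy} if it lies in more than $L$ uncrowded tests, and \emph{light} otherwise. The fraction of heavy items is at most $T\ln^2N/(KL)=O(\ln^{-3}N)$. Let $S_0$ be the set of heavy defectives, and put $h=|S_0|$ and $j_t=|S_0\cap t|$. W.h.p.\ $h\le K/\ln^2N$ and $j_t\le\ln^3N$ for all uncrowded $t$. In that case
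\begin{equation}\label{eq:cover}
\#\{t\text{ uncrowded}:j_t\ge1\}\ge hL/\ln^3N\ge h\ln^3N .
\end{equation}

Condition on such an $S_0$. The other $k=K-h$ defectives form a uniform subset of the $n\sim N$ light items. As $\theta<1/2$, we may replace them by $k$ independent uniform draws, at a cost of $o(1)$ in total variation. All the laws below refer to this model.

For uncrowded $t$ we have $K_t=j_t+\mathrm{Bin}(k,\lambda_t/k)$ for some $\lambda_t\le2\ln^2N$. Let $\kappa_{tt'}$ be the expected number of draws lying in both $t$ and $t'$. Poisson approximation and continuity of entropy give
\begin{equation}\label{eq:single}
I(K_t;Y_t)=I_{j_t}(\lambda_t)+\tO(1/K).
\end{equation}

\paragraph{Step 2: overlapping tests.}
The function $I_0$ is analytic on $(0,\infty)$, vanishes at both ends, and has a unique maximizer. So $C-I_0(\lambda)\ge c\min\{1,|\lambda-\nu|^{q}\}$ for some $c>0$ and $q\ge2$. Put $\eta=1/(10q)$. Call $t$ \emph{regular} if it is uncrowded, $j_t=0$ and $|\lambda_t-\nu|\le T^{-\eta}$.

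We claim that distinct regular tests $t,t'$ with $\kappa_{tt'}\ge L^{-2}$ satisfy
\begin{equation}\label{eq:pair}
I(Y_t;Y_{t'})\ge L^{-O(1)} .
\end{equation}
Put $\kappa=\min\{\kappa_{tt'},\nu\}$. The pair $(K_t,K_{t'})$ is within $O(T^{-\eta})$ in total variation of $(Z_0+Z_1,Z_0+Z_2)$, where the $Z_i$ are independent Poisson variables with means $\kappa$, $\nu-\kappa$ and $\nu-\kappa$.

Choose $y$ for which $\phi(k)=P(y|k)$ is not constant. Let $\phi_r$ be the coefficients of $\phi$ in the orthonormal Charlier basis of $L^2(\Poi(\nu))$. The usual expansion of the bivariate Poisson law gives
\[
\Cov(\phi(Z_0+Z_1),\phi(Z_0+Z_2))=\sum_{r\ge1}\phi_r^2(\kappa/\nu)^r\ge L^{-O(1)},
\]
since $\phi_r\neq0$ for some fixed $r\ge1$. Up to $O(T^{-\eta})$, this is the covariance of the events $Y_t=y$ and $Y_{t'}=y$. Pinsker's inequality now gives \eqref{eq:pair}.

\paragraph{Step 3: the reference measure.}
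Take a maximal family of disjoint pairs of regular tests with $\kappa_{tt'}\ge L^{-2}$. These pairs, and the remaining uncrowded tests taken singly, are the \emph{blocks}. For a block $B$, let $Q_B$ be the law of $Y_B$ given $S_0$, mixed with weight $1/T$ with the uniform law. Put
\[
i_B=\ln\frac{\prod_{t\in B}P(Y_t|K_t)}{Q_B(Y_B)}.
\]
Let $R^{S_0}$ be the product of the laws $Q_B$ and of $Q_\infty$ for each crowded test. We apply Lemma \ref{lem:meta} with $\gamma=\ln N$ and
\[
R=\tfrac12\sum_{S_0}(2N)^{-|S_0|}R^{S_0},
\]
where the sum is over the sets $S_0$ allowed in Step 1. This measure has mass at most one. Keeping only the term of the true $S_0$ gives
\begin{equation}\label{eq:iota}
\iota\le\sum_Bi_B+\tfrac34CT_c+h\ln(2N)+O_\pr(1).
\end{equation}

For any family of $b$ blocks we have
\begin{equation}\label{eq:var}
\Var\sum i_B=\tO(b).
\end{equation}
Indeed, given the draws, the $i_B$ are independent. They have second moments $\tO(1)$ and means in $[0,\ln(T|\Y|^2)]$. If a draw meets $u$ blocks of the family, then deleting it changes the sum of these means by $O(u\ln T)$. Here $u\le L$, and the expected sum of $u$ over all the draws is $\tO(b)$. So \eqref{eq:var} follows from Efron--Stein.

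\paragraph{Step 4: the deficit.}
Put $\Delta=CT-\sum_B\E i_B-\frac34CT_c$. We have $\E i_B\le I(K_B;Y_B)+2/T$. For a pair,
\[
I(K_B;Y_B)=I(K_t;Y_t)+I(K_{t'};Y_{t'})-I(Y_t;Y_{t'}).
\]
Also $\sup_{j\ge1}C_j<C$, because $C_j\to0$. Let $n_1$ count the uncrowded tests with $j_t\ge1$, let $n_2$ count the other uncrowded tests that are not regular, and let $n_3$ count the pairs. By \eqref{eq:single} and \eqref{eq:pair}, for some $c'>0$,
\begin{equation}\label{eq:deficit}
\Delta\ge c'\big(T_c+n_1+T^{-0.1}n_2\big)+L^{-O(1)}n_3-\tO(1).
\end{equation}
With \eqref{eq:cover} this gives $h\ln(2N)\le\Delta/2+\tO(1)$. So \eqref{eq:iota} becomes
\[
\iota\le CT-\Delta/2+\sum_B(i_B-\E i_B)+o_\pr(\sqrt T),\qquad\text{with }\Delta\ge-\tO(1).
\]

Suppose first that $\Delta\ge T^{0.6}$. By \eqref{eq:var} the centred sum is at most $\tO(\sqrt T)$ w.h.p. Since $CT-H=O(\sqrt T)$, we get $\iota<H-\gamma$ w.h.p.

Suppose instead that $\Delta<T^{0.6}$. By \eqref{eq:deficit}, all but $T^{0.8}$ tests are regular singleton blocks. By \eqref{eq:var}, the other blocks contribute $o_\pr(\sqrt T)$ to the centred sum. By maximality of the family of pairs, any two regular singletons have $\kappa_{tt'}<L^{-2}$. So Lemma \ref{lem:clt} applies to the regular singletons, with $\xi_i$ the set of those containing draw $i$.

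Finally, $CT-H=Cx\sqrt H+O(1)$ and $T\sim H/C$. In both cases we obtain $\pr(\iota>H-\gamma)\le\Psi(x)+o(1)$. \qed

\section{Proofs of Lemma \ref{lem:pos} and Theorem \ref{thm:ach}}\label{app:ach}

For $\alpha\in[0,1]$ write $P_\alpha(y|k)=\E\,P(y|k+\Poi(\alpha\nu))$, so that $P_1(\cdot|0)=Q$.

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Let $F(\beta)=I(Z';Y)$ when $\E Z'=\beta\nu$. Then $F(0)=0$ and $F(1)=C$. Differentiating along the Poisson semigroup, as in the interpolation proof of Wu's inequality \cite{W}, gives for $\beta<1$
\[
F'(\beta)=\omega(\beta):=\nu\,\E\,\KL\big(P_{1-\beta}(\cdot|Z'+1)\,\|\,P_{1-\beta}(\cdot|Z')\big).
\]
By joint convexity of relative entropy, $\omega$ is non-decreasing on $[0,1]$. So $F$ is convex.

We claim that $\omega(0)=\nu\,\KL(Q^+\|Q)<C$. The posterior mean of $Z$ given $Y=y$ is $m_y=\nu Q^+(y)/Q(y)$, and
\[
C-\omega(0)=\sum_yQ(y)\,\KL\big(P_{Z|Y=y}\,\|\,\Poi(m_y)\big).
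\]
If this vanished, then $P(y|k)=c_yr_y^k$ for all $y$ and $k$, with $c_y>0$ and $r_y\le1$. Summing over $y$ would force every $r_y$ to equal $1$. Then $P(\cdot|k)$ would be constant in $k$, a contradiction.

It follows that $F(\beta)<\beta C$ for $0<\beta<1$, and that $\omega(1)>C$. The first fact gives $I(Z'';Y|Z')=C-F(1-\alpha)>\alpha C$. The function maximized in the definition of $g$ vanishes at $0$ and has derivative $1-\omega(0)/C>0$ there, so $g>0$. By Fatou's lemma,
\[
\liminf_{r\downarrow0}\frac{-\nu\ln z(r)}r\ge\liminf_{r\downarrow0}\frac{\nu(1-z(r))}r\ge\omega(1)>C,
\]
so $f>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ach}]
We use a constant column weight design, as in \cite{JAS,CGHL}, with a few unobserved tests to correct for rounding. Put $m=\lceil\nu T/K\rceil$ and $T'=\lceil mK/\nu\rceil$. Each item independently chooses a uniform $m$-subset of $T'$ bins, called its column. The first $T$ bins are the tests. We have
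\[
T'-T=O(K),\qquad m=(\nu/C)\ln(1/p)+O(1),\qquad \lambda:=mK/T'=\nu+O(1/T).
\]
In Steps 1 and 2 we define $P_\alpha$ and $Q$ with $\lambda$ in place of $\nu$, which changes them by $O(1/T)$. By symmetry we may fix $S$. It suffices to bound the error probability averaged over the design.

The columns of $\ell\le K$ items can be generated by throwing $\ell m$ independent balls and conditioning on the balls of each item landing in distinct bins. The conditioning event has probability at least $e^{-Km^2/T'}$. Also $\pr(\Poi(\ell m)=\ell m)\ge1/(e\sqrt{Km})$. So, with $\alpha=\ell/K$ and $b=e\sqrt{Km}\,e^{Km^2/T'}=N^{O(1)}$:
\begin{quote}
$(*)$\quad The law of the bin counts of $\ell$ columns is at most $b$ times the law of independent $\Poi(\alpha\lambda)$ variables.
\end{quote}

Let $\widehat S$ be a maximum likelihood estimate of $S$. For $J\subsetneq S$ with $|J|=j$, put $\alpha=1-j/K$ and $K_t^J=|J\cap t|$. Condition on the columns of $S$ and on the outcomes. By Markov's inequality and $(*)$, the probability that some $K$-set $S'$ with $S'\cap S=J$ is at least as likely as $S$ is at most
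\begin{equation}\label{eq:rcu}
b\binom{N-K}{K-j}\Lambda_J,\qquad\text{where }\Lambda_J=\prod_{t\le T}\frac{P_\alpha(Y_t|K_t^J)}{P(Y_t|K_t)} .
\end{equation}
We treat three ranges of $j$, using small constants $\delta_0$ and $\delta$. Steps 1 and 2 use Gallager's method of fractional moments \cite{G}.

\paragraph{Step 1: $j\le\delta_0K$.}
Put $\iota=\sum_t\ln(P(Y_t|K_t)/Q(Y_t))$. Since $\binom{N-K}{K-j}\le e^H(2p)^j$, the sum of \eqref{eq:rcu} over this range is at most $b\,e^{H-\iota}\,\Xi$, where
\[
\Xi=\sum_{|J|\le\delta_0K}(2p)^{|J|}\prod_t\frac{P_\alpha(Y_t|K_t^J)}{Q(Y_t)} .
\]
As $\theta<2g/(1+2g)$, we can fix $s$ such that $g_s=s-(\nu/C)\ln A(s)$ is positive and $Kp^{g_s}=o(\sqrt K)$.

Put $A_\alpha(k)=\sum_yP_\alpha(y|k)^{1+s}Q(y)^{-s}$. Apply $(*)$ to the columns of $S\setminus J$. This shows that the $s$th moment of the product in $\Xi$ is at most $b\,\E\prod_tA_\alpha(K_t^J)$. We have
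\[
A_\alpha(0)=1+O(j^2/K^2),\qquad A_\alpha(1)=A(s)(1+O(j/K+1/T)),\qquad1\le A_\alpha(k)\le B,
\]
where $B$ is a constant. The first estimate holds because $P_\alpha(\cdot|0)=Q+O(j/K)$ and the linear terms sum to zero.

Generate the $jm$ entries of the columns of $J$ one at a time, and let $X$ count those that land in an occupied bin. Then
\[
\E B^X\le\big(1+Bjm/(T'-m)\big)^{jm}=e^{O(j^2m/K)}.
\]
Also $\prod_tA_\alpha(K_t^J)\le A_\alpha(0)^TA_\alpha(1)^{jm}B^X$ and $p^sA(s)^m=O(p^{g_s})$. Since $u\mapsto u^s$ is subadditive,
\[
\E\,\Xi^s\le b\sum_{j\le\delta_0K}\binom Kj\big(c_1p^{g_s}e^{c_1jm/K}\big)^j
\]
for a constant $c_1$ that does not depend on $\delta_0$.

The terms with $j\le K/m$ sum to at most $\exp(O(Kp^{g_s}))$. For larger $j$ we have $\binom Kj\le(em)^j$, and $e^{c_1jm/K}\le p^{-g_s/2}$ if $\delta_0$ is small. These terms sum to $o(1)$. By Markov's inequality, w.h.p.\ $\ln(b\,\Xi)\le O(Kp^{g_s}+\ln N)=o(\sqrt H)$.

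The error probability in this range is therefore at most $\pr(\iota\le H+o(\sqrt H))+o(1)$. We have $\E\iota=CT+O(T/K)$. Lemma \ref{lem:clt} applies, with the $\xi_i$ equal to the observed parts of the columns of $S$. So this error probability is at most $1-\Psi(x)+o(1)$.

\paragraph{Step 2: $\delta_0K<j<(1-\delta)K$.}
Let $Z'$ and $Z''$ be independent Poisson variables with means $(1-\alpha)\lambda$ and $\alpha\lambda$, and put $i=\ln(P(Y|Z'+Z'')/P_\alpha(Y|Z'))$. By Lemma \ref{lem:pos} and compactness, $\E i\ge\alpha C+c_2$ throughout this range, for some $c_2=c_2(\delta_0,\delta)>0$.

We have $\E e^{-i}\le1$, and $i$ is at most minus the logarithm of the Poisson probability of the value of $Z''$. Hence $\E e^{-ui}\le1-u\,\E i+O(u^2)$ uniformly for $0<u\le1/2$.

Now use $\min\{1,w\}\le w^u$ in \eqref{eq:rcu}, and apply $(*)$ to both $J$ and $S\setminus J$. There are at most $2^K$ sets $J$, and $\ln\binom N{K-j}\le\alpha CT+O(K)$. So the error probability in this range is at most
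\[
2^Kb^3\exp\big(-T(uc_2-O(u^2)-o(1))\big).
\]
This tends to zero for a small fixed $u$, because $K=o(T)$.

Steps 1 and 2 show that, for every fixed $\delta>0$, we have $|\widehat S\setminus S|\le\delta K$ with probability at least $\Psi(x)-o(1)$.

\paragraph{Step 3: local correction.}
This step uses item scores and an expansion property, following \cite{CGHL,CHH}. For a small $\zeta>0$ put $\bar P(y|k)=\max\{P(y|k),\zeta\}$. The decoder outputs the $K$-set $S'$ that maximizes
\[
\mathcal L(S')=\sum_t\ln\bar P\big(Y_t\,\big|\,|S'\cap t|\big)
\]
subject to $|S'\setminus\widehat S|\le\delta K$. It suffices to show that w.h.p.\ $\mathcal L(S')<\mathcal L(S)$ whenever $1\le|S'\setminus S|\le2\delta K$.

For an item $v$, let $K_t^{-v}$ count the defectives in $t$ other than $v$, and put
\[
\sigma(v)=\sum_{t\ni v}\ln\frac{\bar P(Y_t|K_t^{-v}+1)}{\bar P(Y_t|K_t^{-v})}.
\]
As $\theta<f/(1+f)$, we can fix $r$ such that $Kp^{-r}z(r)^m=N^{-\Omega(1)}$.

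By Efron--Stein, w.h.p.\ the empirical law of the pairs $(K_t,Y_t)$ is within $o(1)$ of the law of $(Z,Y)$. Deleting one column changes only $m$ of the counts. For $v\in S$, condition on the other columns of $S$, assuming that their counts have empirical law within $o(1)$ of $\Poi(\nu)$. For $v\notin S$, condition on the columns of $S$ and on the outcomes, assuming the stated approximation.

In both cases the column of $v$ is still a uniform $m$-subset. By Maclaurin's inequality, the expected product of non-negative weights over such a subset is at most the $m$th power of their average. Put $\zeta'=|\Y|\zeta^{\min\{r,1-r\}}+o(1)$. We obtain
\[
\E e^{-r\sigma(v)}\le(z(r)+\zeta')^m\ \ (v\in S),\qquad\E e^{(1-r)\sigma(v)}\le(z(r)+\zeta')^m\ \ (v\notin S).
\]
Note that $Np^{1-r}=Kp^{-r}$. So, if $\zeta$ and $\tau>0$ are small enough, Markov's inequality and a union bound show that w.h.p.
\begin{equation}\label{eq:gap}
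\min_{v\in S}\sigma(v)\ge(1+\tau)\ln(1/p),\qquad\max_{v\notin S}\sigma(v)\le(1-\tau)\ln(1/p).
\end{equation}

Next fix $\chi>0$ and a set $U$ of $u\le4\delta K$ items. Generate the entries of their columns one at a time. Each lands in an occupied bin with conditional probability at most $c_3\delta$, for a constant $c_3$. The probability of $\chi um$ or more such repeats is at most $2^{um}(c_3\delta)^{\chi um}$. Since $m=\Theta(\ln N)$, we can choose $\delta$ so small that $N2^m(c_3\delta)^{\chi m}\to0$. Then w.h.p.\ every such $U$ has fewer than $\chi um$ repeats.

Take $U=S\triangle S'$, with $\ell=|S'\setminus S|\le2\delta K$. A test containing exactly one member of $U$ contributes to $\mathcal L(S')-\mathcal L(S)$ its term in the score of that member, with the appropriate sign. Each repeat causes an error of at most $3\ln(1/\zeta)$ in this accounting. By \eqref{eq:gap},
\[
\mathcal L(S')-\mathcal L(S)\le-2\tau\ell\ln(1/p)+6\chi\ell m\ln(1/\zeta).
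\]
This is negative if $\chi$ is small enough in terms of $\tau$ and $\zeta$. We choose the constants in the order $r$, $\zeta$, $\tau$, $\chi$, $\delta$, and the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{app:strong}

(a) We may assume that $T=\lfloor(1-\delta)H/C\rfloor$. Follow Steps 1 and 3 of Appendix \ref{app:conv}, with every block a singleton. These steps then use neither of the hypotheses of Theorem \ref{thm:conv} on $P$. By \eqref{eq:single}, each block has $\E i_B\le C+\tO(1/K)$. Also $h\ln(2N)=o(T)$. So \eqref{eq:iota} and \eqref{eq:var} give $\iota\le CT+o_\pr(T)$, and Lemma \ref{lem:meta} shows that $\pr(\suc)\to0$.

(b) We use a reference group, a device from threshold group testing \cite{CCB}. Set aside $\lfloor N/K\rfloor$ items. They contain exactly $j$ defectives with probability $e^{-1}/j!+o(1)$, and we condition on this event.

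Put all the reserved items into every test of a first batch. For the remaining items, this batch uses the channel $P(\cdot|j+k)$, whose constant $C$ equals $C_j$. Take $\theta$ below the value $\theta_0$ of this channel, and apply Theorem \ref{thm:ach} with $x$ tending slowly to infinity. Then $(1+o(1))H/C_j$ tests identify the $K-j$ unreserved defectives w.h.p.

In a second batch, each test contains each reserved item with probability $1/2$ and each other item with probability $1/K$, independently. Choose $k$ with $P(\cdot|k)\ne P(\cdot|k+1)$. Consider two distinct $j$-sets of reserved items. With probability bounded away from zero, a test contains one item of the first set, none of the second, and exactly $k$ unreserved defectives. Given the unreserved defectives, the expected Bhattacharyya coefficient between the two hypotheses is thus at most $1-c$ per test, for a constant $c>0$. A union bound over at most $N^j$ sets shows that $O(\ln N)$ tests identify the reserved defectives w.h.p.

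For the last claim, consider any test in any design. If it is uncrowded, then $K_t$ is within $o(1)$ of a Poisson variable in total variation. If it is crowded, then $K_t\to\infty$ in probability. In both cases $I(K_t;Y_t)\le C+o(1)$. Hence $I(S;Y_1,\dots,Y_T)\le T(C+o(1))$, and Fano's inequality gives the claim, as in \cite{SC2}. \qed

\end{document}
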